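\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\disc}{\operatorname{Disc}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis (V)}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Alternating Galois group and odd ramification]{The Number of Polynomials with Alternating Galois Group and Odd Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count monic integer polynomials of degree $n$ and height at most $H$ with Galois group $A_n$. The best known upper bound has exponent about $n/2$, and Ben-Porath has conjectured that the true exponent is $n/4+O(1)$. Assuming Vojta's conjecture, we prove this for polynomials whose field has odd ramification indices at all large primes: up to constants, their number lies between $H^{(n-3)/4}$ and $H^{n/4+6}$. We also show that the exponent $1/8$, from the known lower bound for $A_n$-fields, is asymptotically the correct one for such fields with a small generator. Fields with a large amount of even ramification are not covered.
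\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $N(n,A_n,X)$ count the number fields $K$ of degree $n$ with Galois group $A_n$ and $|D_K|\leq X$. Malle \cite{Malle} predicts that it is $X^{1/2+o(1)}$. Schmidt \cite{Schmidt} bounded the number of all fields of degree $n$ by $O(X^{(n+2)/4})$, and for large $n$ the exponent was lowered by Ellenberg and Venkatesh \cite{EV} and eventually to $O((\log n)^2)$ by Lemke Oliver and Thorne \cite{LOT}. Larson and Rolen \cite{LR} improved on Schmidt's bound for $A_n$ by counting integral points on the variety
\[y^2=\disc(f).\]
Points on the same variety give the lower bound $N(n,A_n,X)\gg X^{1/8-O(1/n)}$ of Landesman, Lemke Oliver and Thorne \cite{LLT}, whose construction goes back to Hilbert \cite{Hilbert}. One would therefore like to know how many $A_n$-polynomials there really are.

Write $P_n(H)$ for the number of monic $f\in\zz[x]$ of degree $n$ with Galois group $A_n$ and height at most $H$, that is, with coefficients in $[-H,H]$. Bhargava \cite{Bhargava} proved $P_n(H)\ll H^{n-1}$, and Anderson et al.\ \cite{Eight} saved a further power for $n\geq 40$. Using the uniform Bombieri--Lang theorem of Alp\"oge et al., Ben-Porath \cite{BP} obtained
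\[P_n(H)\ll H^{\lceil n/2\rceil+1}\qquad(n\geq 6),\]
and he reports a formal proof of the exponent $\lceil n/2\rceil+\epsilon$ for $n\geq8$. Bary-Soroker, Ben-Porath and Matei \cite{BBM} showed that $P_n(H)\gg H^{n/4}$, and \cite[Conjecture 1.5]{BP} asserts that $P_n(H)\ll H^{n/4+c}$ with $c$ absolute.

We obtain the conjectured exponent when the ramification is odd, as it is in Hilbert's construction. Our Diophantine input is Vojta's truncated inequality \cite[Conjecture 2.3]{Vojta}, needed only for rational points.

\begin{hyp}
Let $Z$ be a smooth projective variety over $\qq$, let $D$ be a normal crossings divisor and $A$ an ample divisor on $Z$, and let $\epsilon>0$. Then all $z\in Z(\qq)$ outside a proper closed subset satisfy
\[h_{K_Z+D}(z)\leq\sum_{p\,:\,z\in D\bmod p}\log p+\epsilon h_A(z)+O(1).\]
\end{hyp}

For a number field $K$, let $E_K$ be the product of the norms of the primes of $K$ with even ramification index. Let $P_n(H,Y)$ count the polynomials in $P_n(H)$ whose field $K=\qq[x]/(f)$ has $E_K\leq Y$. The index of $\zz[x]/(f)$ in $\oo_K$ is unrestricted.

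\begin{thm}\label{main}
Let $n\geq 6$. Under \textup{(V)}, for all $H,Y\geq1$ we have
\[P_n(H,Y)\ll H^{\frac n4+6}\,Y^{\frac12}.\]
Unconditionally, $P_n(H,Y)\gg H^{\frac{n-3}{4}}$ once $H$ and $Y$ exceed a constant depending on $n$.
\end{thm}

There is a companion bound in terms of the discriminant.

\begin{thm}\label{fields}
Assume \textup{(V)}, and fix $n\geq6$ and an integer $m\geq1$. The number of $A_n$-fields of degree $n$ with $|D_K|\leq X$ and $E_K\leq Y$ that have a monic integral defining polynomial of height at most $H$ is
\[\ll X^{\frac{n}{8(n-1)}+\frac1{2m}}\,H^{m+1}\,Y^{\frac12}.\]
\end{thm}

For bounded $Y$ and $H=X^\eta$ with $\eta\leq1$, this gives the exponent $\frac18+O(\frac1n+\sqrt\eta)$. The constant $\frac18$ is optimal (Remark~\ref{sharp}). So, as $n\to\infty$, the lower bound of \cite{LLT} cannot be improved using odd ramification and small generators.

\begin{rem}
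These results fall short of the full conjecture of \cite{BP}. When double transpositions account for a large part of the discriminant, $E_K$ is large and our bounds are trivial. Also, the upper bounds depend on (V). A proof of Vojta's conjecture has recently been reported, but we have not checked its statement, so we keep (V) as a hypothesis. It is used only in Lemma~\ref{tangent}.
\end{rem}

\begin{rem}
Implied constants depend on $n$, on $m$, and on any variety or $\epsilon$ that has been fixed. We put $N=n!$ throughout.
\end{rem}

The proof attaches to $f$ a lattice $\ff_f\subset K$ of possible derivatives of a root. In Section~\ref{sec:count} we bound the number of polynomials by the number of short vectors in one such lattice. Reading (V) as a supply of derivatives follows Vojta and Pasten \cite{Pasten}. Passing to powers of a variety follows Caporaso, Harris and Mazur \cite{CHM}, and our congruence plays the part of the linear slices in \cite{BP}. The main new step is in Section~\ref{sec:upper}. The lattice $\ff_f$ is not an ideal, but its tensor product with a space of polynomials has a filtration in which every graded piece but one lies in the square root of the inverse different. This produces the factor $\frac14$.

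\section{Upper Bounds via Lattice Point Counting}\label{sec:count}

Let $f\in\zz[x]$ be monic and irreducible of degree $n$, with root $\alpha$ and field $K=\qq(\alpha)$. Denote the complex conjugates of $\phi\in K$ by $\phi_1,\ldots,\phi_n$. Set
\[A_i=\max(1,|\alpha_i|),\qquad M(f)=\prod_iA_i,\qquad \|\phi\|_l^2=\sum_i|\phi_i|^2A_i^{-2l}\quad(l\in\zz).\]

For a prime $p>n^2$, let $W$ be the completed ring of integers of the maximal unramified extension of $\qq_p$. Put $R=W[p^{1/N}]$, with valuation $v(p)=1$. Ramification at $p$ is tame, so $K$ has $n$ embeddings into $R[1/p]$. Define a $W$-linear map $\Theta\colon R\to R$ by
\[\Theta(p^s)=s\,p^s\qquad(s=0,\tfrac1N,\ldots,\tfrac{N-1}N).\]
Then $v(\Theta x)\geq v(x)$, and $\Theta(p^s)\equiv sp^s\pmod{pR}$ for every $s\in\frac1N\zz_{\geq0}$. In particular $\Theta$ is a derivation modulo $pR$.

\begin{defi}
Let $\ff_f$ consist of the $\phi\in K$ that are integral at all primes $p\leq n^2$ and have the following property. For each $p>n^2$ there is $c\in\zz_p$ such that
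\[p\,\sigma(\phi)\equiv c\,\Theta(\sigma\alpha)\pmod{pR}\quad\text{for all }\sigma\colon K\to R[1/p].\]
\end{defi}

If $\sigma$ has ramification index $e$, then $v(\Theta(\sigma\alpha))\geq1/e$. Hence $\ff_f$ is a lattice with $\oo_K\subseteq\ff_f\subseteq\mathfrak d^{-1}$, where $\mathfrak d$ is the different.

Suppose that the coefficients of $f$ are the values of functions on a variety at some point, and that $\partial$ is a tangent vector there. We then write $\partial\alpha=-(\partial f)(\alpha)/f'(\alpha)$. For $z\in\zz^k$ put $|z|=\max(2,|z_1|,\ldots,|z_k|)$.

\begin{lm}\label{tangent}
Assume \textup{(V)}. Let $U\subseteq\mathbb A^k$ be a closed, geometrically irreducible subvariety over $\qq$ of dimension $d\geq1$. Let $f_1,\ldots,f_L$ be monic polynomials of degree $n$ whose lower coefficients are coordinate functions, and whose discriminants and constant terms are not identically zero on $U$. Let $\epsilon>0$.

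For every integer point $z$ of $U$ outside a proper closed subset, the tangent space $T_zU$ has a Euclidean norm and a lattice $\Lambda$ of rational vectors, of rank $d$ and covolume $\ll|z|^\epsilon$, such that every $\partial\in\Lambda$ satisfies:
\begin{enumerate}
\item[(a)] $\partial g\in\zz$ and $|\partial g|\leq|g(z)|\,\|\partial\|$ for each coordinate $g$;
\item[(b)] if $f_i$ specializes at $z$ to an irreducible polynomial $f$ with root $\alpha$, then $\partial\alpha\in\ff_f$ and $\|\partial\alpha\|_1\leq\|\partial\|$.
\end{enumerate}
\end{lm}

\begin{proof}
Take a resolution $Z$ of the closure of $U$ in $\mathbb P^k$, with a simple normal crossings divisor $D$ containing the zeros and poles of the nonzero coordinates and of the discriminants. Choose a finite set $S$ of primes, including all $p\leq n^2$, outside which the following hold: $Z$ is smooth and maps to $\mathbb P^k$, the divisor $D$ has relative normal crossings, and these functions are units off $D$. We discard $D$ and the locus where the resolution is not an isomorphism. Discarding a further closed subset, we may assume that $h_A(z)\ll\log|z|$ for a fixed ample $A$.

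Fix an adelic metric on $T_Z(-\log D)$ given by this model outside $S$. It provides a normed lattice $\Lambda^0\subset T_zU$ whose covolume has logarithm $h_{K_Z+D}(z)+O(1)$.

Let $p\notin S$. The completed local ring at the geometric reduction of $z$ is $B=W[[t_1,\ldots,t_d]]$, where $D$ is given by $t_1\cdots t_r=0$. Put $v_j=v(t_j(z))$ for $j\leq r$, and
\[\mathcal E=\sum_{j\leq r}v_j\,t_j\frac{\partial}{\partial t_j}.\]
Modulo $p$, the vectors $t_j\partial/\partial t_j$ form the basis of $\ker(T_Z(-\log D)\to T_Z)$ dual to the residues. So $\mathcal E\bmod p$ is independent of coordinates and is defined over $\mathbb F_p$. Lift it to $\Lambda^0$, and adjoin $1/p$ times the lift. Doing this for all $p\notin S$ gives a lattice $\Lambda$.

A prime $p\notin S$ with $z\in D\bmod p$ contributes a factor $p$ to $[\Lambda:\Lambda^0]$, unless $p$ divides every $v_j$. In that case $\sum_jv_j\geq p$. Since $\sum_p\sum_jv_j\log p\ll\log|z|$, these exceptional primes have $\sum\log p\leq O_y(1)+O(y^{-1}\log|z|)$ for every $y\geq1$. Thus (V) shows that $\Lambda$ has covolume $\ll|z|^\epsilon$.

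We next check the conditions at $p\notin S$. As $z$ is integral, the coordinates lie in $B$. By Abhyankar's lemma \cite[XIII.5.3]{SGA}, the roots of each $f_i$ lie in the regular ring $B'=B[t_1^{1/N},\ldots,t_r^{1/N}]$. Evaluation at $z$ extends to a map $B'\to R$, and every vector of $\Lambda^0\otimes W$ sends $B'$ into $R$. A monomial $\psi\in B'$ has $\psi(z)\in Wp^s$ and $\mathcal E\psi=s\psi(z)$, where $s$ is the valuation of its part in $t_1,\ldots,t_r$. Consequently
\[\mathcal E\psi\equiv\Theta(\psi(z))\pmod{pR}\qquad\text{for all }\psi\in B'.\]
Taking $\psi$ to be a coordinate gives $\partial g\in\zz_p$ for all $\partial\in\Lambda$. Taking $\psi$ to be a root gives the condition at $p$ in the definition of $\ff_f$.

Finally, $dg/g$ is a global section of $\Omega_Z(\log D)$ for each nonzero coordinate $g$. The elementary symmetric functions of the forms $d\beta/\beta$, as $\beta$ runs over the roots of $f_i$, are sections of symmetric powers of $\Omega_Z(\log D)$. They are regular in codimension one, hence everywhere. By compactness, $\partial g/g$ and $\partial\beta/\beta$ are bounded by a constant times the local norm of $\partial$, at infinity and at each prime of $S$. Multiplying $\Lambda$ by a fixed integer and the norm by a fixed constant gives (a) and (b).
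\end{proof}

\begin{prop}\label{count}
Assume \textup{(V)}. Let $\mathcal S$ be a set of irreducible monic integer polynomials of degree $n$ and height at most $H$. Suppose that each $f\in\mathcal S$ has at most $V$ vectors $\phi\in\ff_f$ with $\|\phi\|_1\leq H^{1/n}$. Then $|\mathcal S|\ll V+H^2$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of triples $(\mathcal S,H,V)$ with $|\mathcal S|/(V+H^2)\to\infty$. Along it, $H\to\infty$ and $V\ll H^n$. For each triple choose a prime $Q>2V+H^2$ with $Q\ll V+H^2$.

Identify a polynomial with its vector of coefficients in degrees less than $n$. For $f\in\mathcal S$, let $\Sigma_f$ be the set of nonzero $u\in\zz[x]$ of degree less than $n$ and height less than $Q$ such that $\phi=-u(\alpha)/f'(\alpha)$ lies in $\ff_f$ and has $\|\phi\|_1\leq H^{1/n}$. Then $|\Sigma_f|\leq V$. So a random $\ell\in\{0,\ldots,Q-1\}^n$ satisfies
\begin{equation}\label{good}
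\ell\cdot u\not\equiv0\pmod Q\qquad\text{for all }u\in\Sigma_f
\end{equation}
with probability at least $\frac12$. We can therefore find $\ell$, an integer $0\leq\rho<Q$, and $\mathcal S'\subseteq\mathcal S$ of size at least $|\mathcal S|/2Q$, such that every $f\in\mathcal S'$ satisfies \eqref{good} and $\ell\cdot f\equiv\rho\pmod Q$. Note that $|\mathcal S'|\to\infty$.

Put $L=n(n+2)^2$. Over all terms of the sequence, collect the integer points
\[z=(Q,\rho,\ell,f_1,\ldots,f_L,y_1,\ldots,y_L),\qquad f_i\in\mathcal S',\quad Qy_i=\ell\cdot f_i-\rho.\]
Some fixed coefficient takes arbitrarily many values on the sets $\mathcal S'$. The projections of our points to the $L$ copies of this coefficient contain arbitrarily large grids, so they are dense in $\mathbb A^L$. Hence the Zariski closure of our points has a component $U$ of dimension $d\geq L$. The points on $U$ are dense in it, so it is geometrically irreducible and defined over $\qq$. Each term of the sequence supplies only finitely many points. Thus Lemma~\ref{tangent} applies to points $z$ with $H$ arbitrarily large. Since $|z|\leq H^{O(1)}$, we may assume that $\Lambda$ has covolume $\ll H$.

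By Minkowski's theorem, $\gg H^{d/n-1}$ vectors $\partial\in\Lambda$ have norm at most $\frac12H^{1/n}$. By (a), the tuple $(\partial Q,\partial\rho,\partial\ell)$ takes $\ll H^{(n+1)(n+2)}$ values on them. As $d/n-1>(n+1)(n+2)$, two of them give the same value. Their difference $\partial$ is nonzero, has $\|\partial\|\leq H^{1/n}$, and kills $Q$, $\rho$ and $\ell$. The equations of $U$ now give
\[Q\,\partial y_i=\ell\cdot\partial f_i.\]
Since $\partial\neq0$, some $\partial f_i$ is nonzero. It lies in $\Sigma_{f_i}$ by (a) and (b), and $\partial y_i\in\zz$. This contradicts \eqref{good}.
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}

In this section $f$ has Galois group $A_n$. The three lemmas are unconditional, and use only that this group is doubly transitive. For a finitely generated subgroup $B\subset K$, let $\deg_lB$ be minus the logarithm of its covolume in its real span, for the norm $\|\cdot\|_l$. We set $\deg_l0=0$.

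We begin with sublattices of ideals. The argument is a variant of the one behind Silverman's height bound \cite{Silverman}.

\begin{lm}\label{ideal}
Let $\mathfrak a$ be a nonzero integral ideal, and let $B\subseteq\mathfrak a^{-1}$ have rank $w$. Then
\[\deg_lB\leq\frac wn\bigl(\log\operatorname{N}\mathfrak a+l\log M(f)\bigr)-\frac{w(w-1)}{2n(n-1)}\log|D_K|+O(1).\]
\end{lm}

\begin{proof}
Assume $w>0$. Form the $n\times w$ matrix of conjugates of a basis of $B$, and write $\delta_I$ for its minor on a set $I$ of $w$ rows. Choose $I$ with $\delta_I\neq0$. Up to sign, $\Pi=\prod_{\tau\in A_n}\delta_{\tau I}$ is the norm of $\delta_I$ from the Galois closure, so it is a nonzero rational number. For every $J$ we have $|\delta_J|\leq e^{-\deg_lB}\prod_{i\in J}A_i^l$. Therefore
\[\frac{\log|\Pi|}{|A_n|}\leq-\deg_lB+\frac{wl}n\log M(f).\]

Let $p>n^2$, and group the rows into orbits of inertia. Consider an orbit of size $e$, belonging to a prime at which $\mathfrak a$ has exponent $a$. Its rows have the form $\sum_{k\geq-a}(\zeta p^{1/e})^k\mathbf c_k$, where $\zeta$ runs over the $e$th roots of unity and $\mathbf c_k\in W^w$ does not depend on $\zeta$. Suppose that $J$ contains $b$ of these rows. When $\delta_J$ is expanded multilinearly, a nonzero term uses distinct $k$ in these rows. So the orbit contributes at least $\bigl(\binom b2-ab\bigr)/e$ to $v(\delta_J)$.

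By double transitivity, the average of this quantity over $J=\tau I$ is
\[\frac{w(w-1)}{n(n-1)}\cdot\frac{e-1}2-\frac{aw}n.\]
Summed over the orbits, $e-1$ gives $v(D_K)$ and $a$ gives $v(\operatorname{N}\mathfrak a)$. For $p\leq n^2$ we use only $v_p(\Pi)/|A_n|\geq-\frac wnv_p(\operatorname{N}\mathfrak a)$ and $v_p(D_K)=O(1)$. Adding over $p$ bounds $\log|\Pi|$ from below and proves the lemma.
\end{proof}

Now fix a subgroup $T\subseteq\ff_f$ and an integer $m\geq1$. Let $T_0\subset K[z]$ be the group of polynomials of degree less than $m$ with coefficients in $T$. For $j\geq0$ define
\[T_j=\{\Phi\in T_0:(z-\alpha)^j\mid\Phi\},\qquad B_j=\{\Phi^{(j)}(\alpha):\Phi\in T_j\}.\]
Thus $T_m=0$ and $B_j\cong T_j/T_{j+1}$. This is the filtration familiar from the Clebsch--Gordan decomposition. Let $w_j$ be the rank of $B_j$, and put
\[\lambda_j=m-1-2j,\qquad\mathfrak c=\prod_{\mathfrak p}\mathfrak p^{\lfloor e_{\mathfrak p}/2\rfloor}.\]

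\begin{lm}\label{pieces}
The groups $B_0,\ldots,B_{m-1}$ have the following properties.
\begin{enumerate}
\item[(a)] $B_0\subseteq\mathfrak d^{-1}$, and $B_j\subseteq\mathfrak c^{-1}$ for $j\geq1$.
\item[(b)] $m\deg_1T\leq\sum_j\deg_{1+\lambda_j}B_j+O(1)$.
\item[(c)] If $w_{j+1}>0$, then $w_j\geq\min(n,w_{j+1}+2)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Every $B_j$ lies in $\mathfrak d^{-1}$ and is integral at the primes $p\leq n^2$. Let $j\geq1$, $\Phi\in T_j$ and $p>n^2$, and embed $K$ in $R[1/p]$. By the definition of $\ff_f$, there is $c\in\zz_p[z]$ with
\[p\,\Phi(z)\equiv c(z)\,\Theta\alpha\pmod{pR[z]}.\]
Put $\gamma=c^{(j-1)}(\alpha)$. From $\Phi^{(j-1)}(\alpha)=0$ we get $v(\gamma)+v(\Theta\alpha)\geq1$, so one of these two valuations is at least $\frac12$. Since $\Theta$ is a derivation modulo $p$,
\[p\,\Phi^{(j)}(\alpha)\equiv c^{(j)}(\alpha)\,\Theta\alpha\equiv\Theta\gamma\pmod{pR}.\]
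The middle term has valuation at least $v(\Theta\alpha)$, and the last has valuation at least $v(\gamma)$. Hence $v(\Phi^{(j)}(\alpha))\geq-\frac12$. At a prime of ramification index $e$, the pole therefore has order at most $\lfloor e/2\rfloor$.

(b) Give $T_0$ the norm of an orthogonal sum of $m$ copies of $(T,\|\cdot\|_1)$. Its covolume is $e^{-m\deg_1T}$, and this is the product of the covolumes of the quotients $T_j/T_{j+1}$. Let $\Phi\in T_j\otimes\mathbb R$. Its $i$th conjugate has coefficients at most $A_i\|\Phi\|$ and equals $(z-\alpha_i)^j\Psi(z)$ for some $\Psi$. By multiplicativity of the Mahler measure, the coefficients of $\Psi$ are $\ll A_i^{1-j}\|\Phi\|$. As $\deg\Psi\leq m-1-j$, we obtain $|\Psi(\alpha_i)|\ll A_i^{1+\lambda_j}\|\Phi\|$. So the isomorphism from $T_j/T_{j+1}$ to $(B_j,\|\cdot\|_{1+\lambda_j})$ has bounded operator norm, and (b) follows.

(c) The three operators
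\[\frac d{dz},\qquad z\frac d{dz},\qquad z^2\frac d{dz}-(m-1)z\]
send $T_{j+1}$ into $T_j$. They show that $B_j$ contains $B_{j+1}+\alpha B_{j+1}+\alpha^2B_{j+1}$. No nonzero proper $\qq$-subspace of $K$ is stable under $\alpha$, which gives (c).
\end{proof}

\begin{lm}\label{degree}
For every $T\subseteq\ff_f$ and every $m\geq1$,
\begin{align}
\deg_1T&\leq\Bigl(\frac n{8(n-1)}+\frac1{2m}\Bigr)\log|D_K|+m\log M(f)+\tfrac12\log E_K+O(1),\label{first}\\
\deg_1T&\leq\Bigl(\frac n4+5\Bigr)\log M(f)+\tfrac12\log E_K+O(1).\label{second}
\end{align}
\end{lm}

\begin{proof}
We have $\operatorname{N}\mathfrak d=|D_K|$ and $(\operatorname{N}\mathfrak c)^2\leq|D_K|E_K$. Lemmas~\ref{ideal} and~\ref{pieces} therefore give
\begin{equation}\label{master}
\begin{split}
m\deg_1T\leq{}&\sum_{j=0}^{m-1}\Bigl(\frac{w_j(n-w_j)}{2n(n-1)}\log|D_K|+\frac{w_j(1+\lambda_j)}n\log M(f)\Bigr)\\
&+\frac12\log|D_K|+\frac m2\log E_K+O(1).
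\end{split}
\end{equation}
Since $w_j(n-w_j)\leq n^2/4$ and $1+\lambda_j\leq m$, this implies \eqref{first}.

For \eqref{second}, take $m=\mu+1$ with $\mu=\lfloor n/4\rfloor$. Inserting $|D_K|\leq|\disc f|\ll M(f)^{2n-2}$ into \eqref{master}, and using $(n-1)/m<4$, we find
\[\deg_1T\leq\Bigl(5+\frac1{mn}\sum_jw_j(n-w_j+\lambda_j)\Bigr)\log M(f)+\tfrac12\log E_K+O(1).\]
Write $w_j=\frac n2+\lambda_j+x_j$. As $\sum_j\lambda_j=0$,
\[\sum_jw_j(n-w_j+\lambda_j)=\frac{mn^2}4-\sum_j(x_j^2+\lambda_jx_j).\]
It remains to show that the last sum is nonnegative.

Let $\bar x_j$ be the point of $[-\mu,\mu]$ nearest to $x_j$. Since $|\lambda_j|\leq\mu$, we have $x_j^2+\lambda_jx_j\geq\lambda_j\bar x_j$. We claim that $\bar x_j\geq\bar x_{j+1}$. If $w_j=n$ then $\bar x_j=\mu$, and if $w_{j+1}=0$ then $\bar x_{j+1}=-\mu$. In all other cases, Lemma~\ref{pieces}(c) gives $x_j\geq x_{j+1}$. The sequences $\lambda_j$ and $\bar x_j$ are thus both nonincreasing, and Chebyshev's sum inequality yields $\sum_j\lambda_j\bar x_j\geq0$.
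\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields} and of the upper bound in Theorem~\ref{main}]
Let $s_1,\ldots,s_n$ be the successive minima of $(\ff_f,\|\cdot\|_1)$. Let $T$ be spanned by independent vectors attaining those $s_i$ that are at most $1$. The number of $\phi\in\ff_f$ with $\|\phi\|_1\leq H^{1/n}$ is
\[\ll\prod_i\bigl(1+H^{1/n}/s_i\bigr)\ll H\prod_{s_i\leq1}s_i^{-1}\leq He^{\deg_1T}.\]
Also $M(f)\ll H$. Proposition~\ref{count} with \eqref{second} gives the upper bound in Theorem~\ref{main}. With \eqref{first} it gives the bound of Theorem~\ref{fields} for the number of defining polynomials, and hence for the number of fields.
\end{proof}

\section{Proof of the Lower Bound}

We use versions of Hilbert's family, as in \cite{LLT,BBM}. What must be checked is that the group is $A_n$ while $E_K$ stays bounded.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
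If $n$ is even, put $\delta=0$, $a=0$, $d=\frac n2-1$, and
\[g=x^d+N(b_1x^{d-1}+\cdots+b_{d-1}x+1).\]
If $n$ is odd, put $\delta=1$, $a=N$, $d=\frac{n-1}2$, and
\[g=x^d+N(b_1x^{d-1}+\cdots+b_{d-2}x^2+x+2N).\]
In the odd case $(x-a)g^2$ has no linear term. So in both cases there is a Laurent polynomial $\psi$ with
\[\psi'=(n-\delta)\,x^{-2\delta}(x-a)g^2,\qquad\psi(a)=0.\]
Set $f=x^\delta\bigl(\psi+(-1)^{\lfloor n/2\rfloor}u^2\bigr)$. The lower coefficients of $(x-a)g^2$ are multiples of $N$. Hence $f$ is a monic integer polynomial of degree $n$ whenever $u$ and the $b_i$ are integers. It determines $g$ and $u^2$, and there are at least $\frac{n-3}2$ parameters. Letting them range up to a small multiple of $H^{1/2}$ gives $\gg H^{(n-3)/4}$ polynomials of height at most $H$. It suffices to show that a positive proportion of the parameters give group $A_n$ and bounded $E_K$.

When $n$ is even, $\disc f=n^nu^2\res(g,f)^2$. When $n$ is odd, we have $xf'-f=(n-1)(x-a)g^2$ and $f(0)=(n-1)Ng(0)^2$, so
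\[\disc f=(n-1)^{n-1}u^2\res(g,f)^2/g(0)^2.\]
In both cases the discriminant is a square.

For general $b$ the polynomial $(x-a)g$ is squarefree. The cube of the local monodromy of $\psi$ above $0$ is then a transposition. The monodromy group is also primitive. For odd $n$, this is because the monodromy at infinity is an $(n-1)$-cycle. For even $n$, rescaling $x$ turns $g$ into a general monic polynomial. Indecomposability of $\psi$ is an open condition, and it holds for $g=(x-1)^d$, where there is again an $(n-1)$-cycle. So the monodromy group is $S_n$, and $f$ has group $A_n$ over $\qq(b,u)$. By Hilbert's irreducibility theorem, the same holds for a set of integer parameters of density one.

Now let $p>n$ be a prime modulo which $(x-a)g$ is squarefree. A multiple root of $f$ modulo $p$ is the reduction of a root $c$ of $(x-a)g$, and $c$ is unramified over $\qq_p$. On its residue disc, $\psi-\psi(c)=\xi^k$ for a coordinate $\xi$ defined over an unramified extension. If $g(c)=0$, then $k=3$, and the roots of $f$ in the disc have ramification index $1$ or $3$. If $c=a$, then $k=2$, and the roots satisfy $\xi^2=\pm u^2$, so they are unramified.

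Thus every prime $p>n$ dividing $E_K$ divides both $\disc((x-a)g)$ and $u\res(g,f)$. The first is a nonzero polynomial in $b$ alone, and the second has constant leading coefficient in $u$, so they are coprime in $\qq[b,u]$. By Ekedahl's sieve \cite{Ekedahl}, for at least half of the parameters they share no prime larger than a constant depending on $n$. For those parameters $E_K\ll1$.
\end{proof}

\begin{rem}\label{sharp}
A primitive field arises from $\ll H(\log H)^{n-1}$ monic polynomials of height at most $H$ \cite{LOTsmall}. The polynomials above therefore define $\gg H^{n/4-2}$ fields, all with discriminant $\ll H^{2n-2}$. This is $X^{1/8-O(1/n)}$ fields with $H\asymp X^{1/(2n-2)}$, so the constant $\frac18$ in Theorem~\ref{fields} cannot be lowered.
\end{rem}

\end{document}
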